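\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[The dichotomy for integral group rings]{A short proof of the dichotomy for units of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

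\begin{abstract}
Let $G$ be a finite group such that $\U(\Z G)$ has finite centre. Then $\U(\Z G)$ either has Kazhdan's property (T) or is virtually a non-trivial amalgamated product. We give a short proof of this dichotomy of B\"achle, Janssens, Jespers, Kiefer and Temmerman, without their additional hypothesis on $G$. The proof uses no presentations of matrix groups and no classification of the finite groups or simple components that can occur. Its main step is a parity argument for binary Hermitian forms. Independently, we give a short proof of the same authors' amalgam decomposition of the higher modular groups.
\end{abstract}

\maketitle

\section{Introduction}

An amalgam $A*_CB$ is \emph{non-trivial} if $A\neq C\neq B$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Throughout, $F$ denotes one of $\R$, $\C$, $\HH$. We call a $\Q$-algebra $D$ \emph{definite} if $D\otimes\R$ is one of these three. Thus $D$ is $\Q$, an imaginary quadratic field, or a definite quaternion algebra over $\Q$.

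\begin{theorem}\label{main}
Let $G$ be a finite group such that $\U(\Z G)$ has finite centre. Then exactly one of the following holds:
\begin{enumerate}
\item $\U(\Z G)$ has property \textup{(T)};
\item $\U(\Z G)$ is commensurable with a non-trivial amalgam.
\end{enumerate}
Case \textup{(2)} occurs if and only if $\Q G$ has a simple component $\M_2(D)$ with $D$ definite. In that case a subgroup of finite index in $\U(\Z G)$ maps onto $\Z*\Z$, and so is itself a non-trivial amalgam.
\end{theorem}

\subsection*{Previous work}
The dichotomy is \cite[Theorem B]{BJ2}, where $G$ is also assumed to be solvable or of order prime to $5$. That proof has three parts. The first is the criterion for property (T) from \cite{BJ1}. The second is the classification \cite{EKV} of the components $\M_2(D)$ that occur in group algebras, together with information on which of them occur simultaneously. The third is an amalgam decomposition for each remaining $D$, obtained from presentations of elementary groups over orders and Clifford algebras.

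The shortest route we know of in the literature keeps the first part and replaces the other two by the following theorem: if $\OO$ is an order in a definite algebra, then $\SL_2(\OO)$ virtually maps onto a non-abelian free group. For imaginary quadratic fields this is due to Grunewald and Schwermer \cite{GS}. Lubotzky \cite{Lu}, extending work of Millson \cite{Mi}, proved it for the standard arithmetic lattices in $\mathrm{SO}(n,1)$. Corveleyn, Janssens and Temmerman \cite[Theorem B and Corollary C]{CJT} treat quaternion orders by passing to Vahlen groups and applying Lubotzky's method. They point out that this removes the additional hypothesis on $G$.

Both routes must also control the components of $\Q G$ that are division algebras. This is done in \cite{BJ1}. The finite groups concerned are among the Frobenius complements listed in \cite[Proposition 4.2]{Ba}. That list rests on Zassenhaus's theorem on non-solvable Frobenius complements and on a bound for the primes that occur in the solvable case.

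\subsection*{What is new}
The statement of Theorem~\ref{main} is therefore known. Our contribution is a proof that uses none of the results above. It replaces them with two elementary arguments.
\begin{itemize}
\item For every definite $D$ and an explicit order $\OO$, we write down a homomorphism from the level $2$ congruence subgroup of $\GL_2(\OO)$ onto $C_2*C_2*C_2$ (Section~\ref{walls}). The idea of using disjoint hyperplanes is Millson's and Lubotzky's. Here they are disjoint simply because certain inner products are odd, and three explicit involutions give surjectivity. No separability argument, passage to deeper congruence subgroups, or Clifford algebra is needed, and all $D$ are treated at once.
\item We deal with the division algebras by excluding elements of orders $5$, $8$ and $12$ (Section~\ref{division}). No list of groups is needed.
\end{itemize}
Section~\ref{proof} deduces Theorem~\ref{main}. The other principal result of \cite{BJ2}, its Theorem A on higher modular groups, is no longer needed for the dichotomy. We give a short proof of it as well, in Section~\ref{modular}.

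\subsection*{Standard facts}
Besides textbook algebra, the proof of Theorem~\ref{main} uses the following general facts, which also underlie the earlier proofs.
\begin{enumerate}
\item[(F1)] The unit groups of two orders in a finite-dimensional semisimple $\Q$-algebra intersect in a subgroup of finite index in both \cite[Lemma 4.6.9]{JR}.
\item[(F2)] If $A$ is a $\Q$-algebra with $A\otimes\R\cong\M_m(F)$, then the elements of reduced norm $1$ in an order of $A$ form a lattice in $\SL_m(F)$ \cite{BH}.
\item[(F3)] The group $\SL_m(F)$ has (T) if $m\ne2$, since it is compact for $m=1$ and almost simple of real rank at least $2$ for $m\ge3$. Property (T) passes to lattices and finite products, and is a commensurability invariant of discrete groups. A non-trivial amalgam does not have (T). See \cite[Chapters 1 and 2]{BHV}.
\item[(F4)] A group acting on a tree, with quotient a single edge with distinct ends, is the amalgam of two adjacent vertex stabilisers over the edge stabiliser. Every amalgam has such a tree \cite[I.4.1]{Se}. In particular, a group that maps onto a non-trivial amalgam is one.
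\end{enumerate}

\section{The level two congruence subgroup}\label{walls}

Let $D$ be definite and $F=D\otimes\R$. According to the type of $D$, let $\OO$ be the order
\[
\Z,\qquad \Z+\Z i,\qquad\text{or}\qquad \Z+\Z i+\Z j+\Z ij,
\]
where $i^2$ and $j^2$ are negative integers and $ji=-ij$. We use only that the ring $\OO$ is discrete in $F$, is closed under conjugation, and satisfies $\re(\OO)\subseteq\Z$.

\begin{proposition}\label{level2}
The group $\Delta=\{g\in\GL_2(\OO): g\equiv I \bmod 2\OO\}$ maps onto
\[
\Sigma=\langle t_0,t_1,t_2\mid t_0^2=t_1^2=t_2^2=1\rangle .
\]
\end{proposition}

\begin{proof}
We construct a $\Delta$-invariant family of disjoint walls in a convex cone, coloured with three colours. The homomorphism records the colours of the walls crossed by a segment.

\smallskip\noindent\emph{Step 1: the cone.}
Let $V$ be the real vector space of Hermitian matrices $X=\sm{a&b\\ \bar b&c}$, with $a,c\in\R$ and $b\in F$. Put
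\[
\langle X,X'\rangle=\re(b\,\overline{b'})-\tfrac12(ac'+a'c),
\qquad q(X)=\langle X,X\rangle=|b|^2-ac .
\]
Let $\Omega\subset V$ be the convex cone of positive definite matrices. The form $q$ has signature $(\dim_\R F+1,1)$ and is negative on $\Omega$. Hence
\begin{equation}\label{pos}
q\text{ is positive definite on }X^\perp\text{ for every }X\in\Omega .
\end{equation}

The group $\GL_2(F)$ acts linearly on $V$ by $g\cdot X=gXg^*$, where $g^*$ is the conjugate transpose, and it preserves $\Omega$. It is generated by the elementary matrices, which preserve $q$, and the matrices $\diag(u,v)$, which multiply $q$ by $|uv|^2$. So every $g$ multiplies $q$ by some $\lambda(g)>0$. If $g\in\GL_2(\OO)$, then $\lambda(g)=q\bigl(g\cdot\sm{0&1\\1&0}\bigr)$ is an integer, and so is $\lambda(g^{-1})=\lambda(g)^{-1}$. Thus $\GL_2(\OO)$ preserves $q$.

\smallskip\noindent\emph{Step 2: the walls.}
The matrices
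\[
r_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
r_1=-\begin{pmatrix}0&1\\1&2\end{pmatrix},\qquad
r_2=-\begin{pmatrix}2&1\\1&0\end{pmatrix}
\]
satisfy $q(r_k)=1$. Put $R_k=\pm\,\Delta\cdot r_k$ and $R=R_0\cup R_1\cup R_2$. For $g=I+2y\in\Delta$ we have
\[
g\cdot r_k=r_k+2\bigl(yr_k+(yr_k)^*\bigr)+4\,yr_ky^* .
\]
Since $\re(\OO)\subseteq\Z$, the diagonal entries of $g\cdot r_k$ and $r_k$ agree modulo $4$. So $R_0,R_1,R_2$ are pairwise disjoint. The formula also shows that every $r\in R$ has $a,c\in2\Z$ and $b\in1+2\OO$. Therefore
\begin{equation}\label{odd}
\langle r,r'\rangle\text{ is an odd integer for all }r,r'\in R .
\end{equation}

For $r\in R_k$, call $\Omega\cap r^\perp$ a \emph{wall of colour} $t_k$. Suppose that the walls of $r$ and $r'$ share a point $X$. By \eqref{pos}, $r$ and $r'$ are unit vectors in the Euclidean space $X^\perp$. By \eqref{odd}, $|\langle r,r'\rangle|\ge1$, so $r'=\pm r$. Thus \emph{distinct walls are disjoint}, and each wall has one colour. The group $\Delta$ permutes the walls and preserves their colours.

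A compact set $K\subset\Omega$ meets only finitely many walls. Indeed, fix a norm on $V$. The vectors of norm $1$ that are orthogonal to some point of $K$ form a compact set. By \eqref{pos}, $q\ge\varepsilon$ on this set, for some $\varepsilon>0$. So $\|r\|^2\le1/\varepsilon$ whenever the wall of $r$ meets $K$, and only finitely many such $r$ have entries in $\OO$.

\smallskip\noindent\emph{Step 3: reading colours.}
For points $X,Y\in\Omega$ on no wall, let $w(X,Y)\in\Sigma$ be the product, in order, of the colours of the walls crossed by the segment from $X$ to $Y$. Then $w(Y,X)=w(X,Y)^{-1}$, and $w(g\cdot X,g\cdot Y)=w(X,Y)$ for $g\in\Delta$. Moreover,
\begin{equation}\label{cocycle}
w(X,Y)\,w(Y,Z)=w(X,Z).
\end{equation}
This is clear if the three points are collinear. Otherwise the walls cut the triangle $XYZ$ in finitely many disjoint chords. Going once round the boundary, we meet the endpoints of these chords like properly nested pairs of brackets. The two ends of a chord have the same colour, and $t_k^2=1$. Cancelling innermost pairs gives $w(X,Y)w(Y,Z)w(Z,X)=1$, which is \eqref{cocycle}.

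\smallskip\noindent\emph{Step 4: the homomorphism.}
Let $P=\sm{2&1\\1&2}$ and $s=\diag(1,-1)\in\Delta$. The segment from $P$ to $s\cdot P$ consists of the matrices $\sm{2&x\\x&2}$ with $-1\le x\le1$. Suppose that one of them is orthogonal to $r=\sm{a&b\\ \bar b&c}\in R$. Then $a+c=x\re b$, so
\[
(a+c)^2\le|b|^2=1+ac,\qquad\text{that is,}\qquad a^2+ac+c^2\le1 .
\]
As $a$ and $c$ are even, $a=c=0$. Then $|b|=1$ and $\re b$ is odd, so $r=\pm r_0$ and $x=0$. Hence $P$ lies on no wall, and $w(P,s\cdot P)=t_0$.

Define $f\colon\Delta\to\Sigma$ by $f(g)=w(P,g\cdot P)$. By \eqref{cocycle},
\[
f(gh)=w(P,g\cdot P)\,w(g\cdot P,gh\cdot P)=f(g)f(h),
\]
and we have just seen that $f(s)=t_0$. Finally, $\rho=\sm{0&-1\\1&-1}$ normalises $\Delta$, fixes $P$, and sends $r_0\mapsto r_1\mapsto r_2\mapsto r_0$. So it permutes the walls and shifts their colours cyclically. It follows that
\[
f(\rho^ks\rho^{-k})=w(\rho^k\cdot P,\rho^ks\cdot P)=t_k\qquad(k=0,1,2),
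\]
and $f$ is onto.
\end{proof}

\section{Division algebra components}\label{division}

Let $G$ be a finite group such that $\U(\Z G)$ has finite centre. We recall two observations of Ritter and Sehgal \cite{RS}, with their proofs.
\begin{enumerate}
\item[(a)] The centre of each simple component of $\Q G$ is $\Q$ or imaginary quadratic.
\item[(b)] If $H$ is a quotient of $G$, $x\in H$, and $k$ is prime to the order of $x$, then $x$ is conjugate in $H$ to $x^k$ or to $x^{-k}$.
\end{enumerate}
The centre of $\Z G$ is an order in the product of the centres in (a), and its unit group is finite. So (a) follows from Dirichlet's unit theorem. These centres are the character fields of $G$. Hence for each irreducible character $\chi$ of $H$, the real number $\chi(x)+\chi(x^{-1})$ is rational, and so equals its Galois conjugate $\chi(x^k)+\chi(x^{-k})$. By linearity this equality holds for all class functions. Applying it to the indicator function of the class of $x$ gives (b).

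\begin{lemma}\label{orders}
If a quotient $H$ of $G$ is a multiplicative subgroup of a division $\Q$-algebra, then $H$ has no element of order $8$, $5$ or $12$.
\end{lemma}

\begin{proof}
Suppose that $x\in H$ has order $8$, $5$ or $12$, and put $k=3$, $2$ or $5$ respectively. By (b), some $g\in H$ satisfies $gxg^{-1}=x^{\pm k}$, and this element is neither $x$ nor $x^{-1}$. Since $\operatorname{Aut}\langle x\rangle$ has order $4$, we may replace $g$ by its $2$-part. We shall use repeatedly that $u^2=1$ implies $u=\pm1$ in a division ring.

\emph{Order $8$} (compare \cite[Proposition 4.1]{Ba}). The $2$-group $\langle x,g\rangle$ has only one involution, so it is cyclic or generalised quaternion. In such a group, every conjugate of an element of order $8$ is that element or its inverse. This is a contradiction.

So $H$ has no element of order $8$. In the other two cases we therefore have $g^4=1$. Since $g\neq\pm1$, this gives $g^2=-1$.

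\emph{Order $5$.} Here $x=g^2xg^{-2}=x^4$, a contradiction.

\emph{Order $12$.} Put $i=x^3$ and $\omega=x^4$, so that $i^2=-1$ and $\omega^2+\omega+1=0$. If $gxg^{-1}=x^5$, then $g$ commutes with $i$, and $(ig)^2=1$. If $gxg^{-1}=x^{-5}$, then $g$ commutes with $\omega$ and anticommutes with $i$, and
\[
(\omega i+\omega^2g)^2=-\omega^2-\omega^4=1 .
\]
Thus $ig=\pm1$ or $\omega i+\omega^2g=\pm1$. Either way $g$ lies in the field $\Q(x)$ and commutes with $x$, a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
If a simple component $A$ of $\Q G$ satisfies $A\otimes\R\cong\M_2(F)$, then $A\cong\M_2(D)$ with $D$ definite.
\end{proposition}

\begin{proof}
By Wedderburn's theorem, the only alternative is that $A$ is a division algebra. Suppose so, and let $H$ be the image of $G$ in $A$. The algebra $A$ has degree $2$ over $\Q$, degree $2$ over a quadratic field, or degree $4$ over $\Q$. So its subfields have degree at most $4$ over $\Q$. The order $n$ of any $h\in H$ therefore satisfies $\varphi(n)\le4$, that is, $n\in\{1,2,3,4,5,6,8,10,12\}$. By Lemma~\ref{orders}, $n\in\{1,2,3,4,6\}$. Hence $h+h^{-1}\in\Z$ for all $h\in H$.

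Let $A\otimes\R$ act on itself by left multiplication, and choose an $H$-invariant inner product. The adjoint of $h\in H$ is $h^\dagger=h^{-1}$. Since $H$ spans $A\otimes\R$, the operator $a+a^\dagger$ is a real scalar for every $a\in A\otimes\R$. So every $a$ commutes with its adjoint, and is therefore not nilpotent unless $a=0$. But $\M_2(F)$ has non-zero nilpotent elements.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By (F3), cases (1) and (2) exclude each other. Write $\Q G=\prod_iA_i$ with each $A_i$ simple. By (a), each $A_i\otimes\R$ is simple, say $A_i\otimes\R\cong\M_{m_i}(F_i)$. By (F1), $\U(\Z G)$ is commensurable with $\prod_i\Lambda_i^\times$ for any choice of orders $\Lambda_i\subset A_i$.

Suppose first that no $A_i$ has the form $\M_2(D)$ with $D$ definite. By Proposition~\ref{rankone}, no $m_i$ equals $2$. The reduced norm maps $\Lambda_i^\times$ into the unit group of the ring of integers of the centre of $A_i$, which is finite by (a). Its kernel has (T) by (F2) and (F3). Hence each $\Lambda_i^\times$ has (T), and so does $\U(\Z G)$.

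Suppose now that $A_1=\M_2(D)$ with $D$ definite, and take $\Lambda_1=\M_2(\OO)$ with $\OO$ as in Section~\ref{walls}. The group $\Delta\times\prod_{i>1}\Lambda_i^\times$ has finite index in $\prod_i\Lambda_i^\times$, and it maps onto $\Sigma$ by Proposition~\ref{level2}. By (F4) it is a non-trivial amalgam, so (2) holds.

For the last assertion, note that the words of even length in $\Sigma$ form a free group of rank $2$ and index $2$. So a subgroup of finite index in $\U(\Z G)$ maps onto a subgroup of finite index in this free group, and hence onto $\Z*\Z$. \qed

\begin{remark}
The alternative between (1) and (2) also holds when the centre of $\U(\Z G)$ is infinite. The central units and the units of reduced norm $1$ generate a subgroup of finite index \cite[Proposition 5.5.1]{JR}, and their intersection is finite. By Dirichlet's theorem, $\U(\Z G)$ then has a subgroup of finite index of the form $\Z\times N$. This has index $2$ in the non-trivial amalgam $(C_2*C_2)\times N$.
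\end{remark}

\section{The higher modular groups}\label{modular}

This section is independent of Sections \ref{walls}--\ref{proof}. Let $\mathcal C_n$ be the real Clifford algebra with anticommuting generators $i_1,\dots,i_{n-1}$ of square $-1$. Put $i_0=1$, and let $V_n\cong\R^n$ be the space of vectors $z=\sum_{k<n}z_ki_k$. Give $\mathcal C_n$ the inner product $(\ ,\ )$ for which the standard monomials are orthonormal, and call an element \emph{integral} if its coordinates are integers. In this section $a\mapsto a^*$ is the anti-automorphism fixing each $i_k$. Let $\Gamma_n$ be the group of products of non-zero vectors.

A \emph{Vahlen matrix} is a matrix $g=\sm{a&b\\c&d}$ over $\Gamma_n\cup\{0\}$ with $ad^*-bc^*=1$ and $ab^*,cd^*,c^*a,d^*b\in V_n$. We use the following classical facts \cite{Ah}. The norm is multiplicative on $\Gamma_n$. The Vahlen matrices form a group, with $g^{-1}=\sm{d^*&-b^*\\-c^*&a^*}$. This group acts on $V_n\cup\{\infty\}$ by $z\mapsto(az+b)(cz+d)^{-1}$, with kernel $\{\pm I\}$.

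The group of integral Vahlen matrices is denoted by $\SL_+(\Gamma_n(\Z))$. Its subgroup $E_n=\operatorname{E}_2(\Gamma_n(\Z))$ is generated by the matrices $E(x)=\sm{x&1\\-1&0}$ with $x\in V_n$ integral. Put $E_0=\{\pm I\}$.

\begin{theorem}[{\cite[Theorem A]{BJ2}}]
For $n\ge1$, the group $E_n$ is a non-trivial amalgam over $E_{n-1}$. For $1\le n\le4$ we have $E_n=\SL_+(\Gamma_n(\Z))$.
\end{theorem}

The proof extends the classical description of $\operatorname{PSL}_2(\Z)$ as the rotation subgroup of the $(2,3,\infty)$ triangle group. For earlier work on these groups in low dimensions see \cite{MWW}.

\begin{proof}
\emph{A Coxeter group.}
In the upper half-space model $\{(z,h):z\in V_n,\ h>0\}$ of hyperbolic space, consider the polyhedron
\[
|z|^2+h^2\ge1,\qquad 0\le z_k\le\tfrac12\quad(0\le k<n).
\]
Let $\sigma$, $\alpha_k$, $\beta_k$ be the reflections in the unit sphere, in $z_k=0$ and in $z_k=\frac12$. The faces of $\alpha_k$ and $\beta_k$ are disjoint, those of $\sigma$ and $\beta_k$ meet at angle $\pi/3$, and all other pairs meet at right angles.

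Poincar\'e's theorem applies to any convex polyhedron with finitely many faces whose dihedral angles are submultiples of $\pi$ \cite[Chapter 5, \S1]{VS}. It says that the group generated by the reflections in the faces has defining relations $u^2=1$ for each face and $(uv)^p=1$ for each pair of faces meeting at angle $\pi/p$. For $0\le m\le n$, put $W_m=\langle\sigma,\alpha_k,\beta_k:k<m\rangle$. No defining relation of $W_n$ involves both $\alpha_{n-1}$ and $\beta_{n-1}$, so
\begin{equation}\label{split}
W_n=\langle W_{n-1},\alpha_{n-1}\rangle*_{W_{n-1}}\langle W_{n-1},\beta_{n-1}\rangle .
\end{equation}
This amalgam is non-trivial, since $W_{n-1}$ preserves the half-space $z_{n-1}>0$, while $\alpha_{n-1}$ and $\beta_{n-1}$ do not.

\smallskip\noindent\emph{Its rotation subgroup.}
Put $J=E(0)$ and $T(x)=\sm{1&x\\0&1}$, so that $E(x)=T(-x)J$ and $J^2=-I$. For $1\le m\le n$, the group $E_m$ is generated by $J$ and the $T(i_k)$ with $k<m$. It contains
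\[
D_k=\diag(i_k,-i_k)=-E(i_k)E(-i_k)E(i_k)\qquad(1\le k<m).
\]
On $V_n\cup\{\infty\}$, the matrices $J$, $T(i_k)$, $D_k$ act as $z\mapsto-z^{-1}$, $z\mapsto z+i_k$, $z\mapsto i_kzi_k$. These maps are $\alpha_0\sigma$, $\beta_k\alpha_k$, $\alpha_0\alpha_k$, and they generate the orientation-preserving subgroup $W_m^+$ of $W_m$. So $E_m/\{\pm I\}=W_m^+$. This also holds for $m=0$.

Since $\sigma\in W_{n-1}$ reverses orientation, $W_n=W_n^+W_{n-1}$. Hence $E_n$ acts on the tree of \eqref{split} with the same quotient as $W_n$. The edge stabiliser is the preimage of $W_{n-1}^+$, which is $E_{n-1}$. By (F4), $E_n$ is an amalgam over $E_{n-1}$. It is non-trivial because every vertex of the tree has valency at least $2$.

\smallskip\noindent\emph{The case $n\le4$.}
As in \cite{BJ2}, we use Euclid's algorithm. In a given coset $E_ng_0\subseteq\SL_+(\Gamma_n(\Z))$, choose $g=\sm{a&b\\c&d}$ with the integer $|c|^2$ minimal. Suppose that $c\neq0$, and put $z=ac^{-1}=g(\infty)\in V_n$. Multiplying $g$ on the left by some $T(x)$, we may assume that all $|z_k|\le\frac12$. The lower left entry of $Jg$ is $-a$, so minimality gives $|z|\ge1$. This forces $n=4$, $|z|=1$ and $z_k=\pm\frac12$ for all $k$. From $g^{-1}g=I$ we get $c^{-1}=d^*z-b^*$. As $2z$ is integral,
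\[
|c|^{-2}=|d|^2+|b|^2-\bigl(d^*(2z),\,b^*\bigr)\in\Z .
\]
So $|c|=1$, and $c$ is a monomial up to sign. Then $z=ac^{-1}$ is integral, a contradiction.

Hence $c=0$ and $ad^*=1$, so $a$ is a monomial up to sign. Multiplying on the left by $\pm I$ and suitable $D_k$, we may assume that $a=1$. Then $d=1$ and $b=g(0)\in V_n$, so $g=T(b)\in E_n$.
\end{proof}

\end{document}
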